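\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\HadTest}{\mathsf{HadTest}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Self-Contained Proof of the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in a few pages that graph 3-coloring has polynomial-size proofs that can be checked with $O(\log n)$ coins and a constant number of bit queries. We assume only basic facts about finite fields and polynomials, and the inequalities of Markov and Chebyshev. In particular we prove the low-degree test that we use, whereas the simplest previous algebraic proof, due to Amireddy, Behera, Srinivasan, Sudan and Willumsgaard (2026), relies on the line-point theorem as a black box. Like theirs, our proof has no PCP composition.

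There are two main simplifications. First, we test on six-dimensional subspaces instead of lines. Constant soundness then follows from the elementary Rubinfeld--Sudan test by two variance computations. Second, we store the coloring and its vanishing certificate in one vector-valued polynomial in characteristic three. The coloring is then checked by two identities at uniformly random points, so this polynomial never has to be locally corrected.
\end{abstract}

\tableofcontents

\section{Introduction}

The PCP theorem~\cite{AS98,ALMSS98} is easy to state, and much effort has gone into making it easy to prove. Dinur~\cite{Din07} gave a combinatorial proof, built from expanders, graph powering and repeated composition with an assignment tester. On the algebraic side, Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW26a} and Goldreich~\cite{Gol25} reduced the use of composition, and Amireddy et al.~\cite{ABSSW26b} then replaced it altogether by code concatenation. Theirs is the simplest algebraic proof that we know of, and it is our starting point. We give a proof that is much shorter than theirs and that also includes the testing theorems it needs.

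\paragraph{The ingredients in the previous proof:}
The prover of~\cite{ABSSW26b} writes down four polynomials of polylogarithmic degree, together with their restrictions to all lines. Each restriction is rewritten as a polynomial of constant degree in more variables, and each field element is then written in a Hadamard code of degree up to three. The verifier has three subroutines: a low-degree test, a local corrector, and a test for vanishing on a grid. The first two are analyzed through both layers of encoding, and the third is built on the second.

The analysis rests on three cited results: the linearity test~\cite{BLR93}, the Rubinfeld--Sudan test~\cite{RS96}, and the line-point test~\cite{ALMSS98}. The last is the deep one. Its standard proof establishes a bivariate testing theorem~\cite{AS98,PS94} and then lifts it to many variables.

\paragraph{Our result and ideas:}
We prove the same theorem (Theorem~\ref{thm:pcp}), keeping the plan of one polynomial code followed by two encodings. The only testing lemma that we prove from scratch is that of Rubinfeld and Sudan (Lemma~\ref{lem:rs}). It reads $d+2$ points on a line and loses a factor $O(d^2)$ in soundness. We apply it three times: with degree $1$, with degree $12$, and with polylogarithmic degree. The loss is harmless the first two times. The third time it has to be overcome, which we explain next.

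\paragraph{The low-degree test:}
Suppose that a function $f$ on $\F_q^s$ is close to a degree-$d$ polynomial on most subspaces of dimension six. Fix a direction $u$, and let $f^u$ be the result of decoding $f$ along every line in direction $u$. Inside a good subspace, this decoding reduces the error from a constant to $O(1/q)$. Hence $f^u$ fails the Rubinfeld--Sudan test inside that subspace with probability only $O(d/q)$.

Now a failure is specified by three vectors: a point, a slope and $u$. Two random triples of vectors in a random six-dimensional subspace are essentially independent. So the failure rate in a typical subspace is within $O(1/\sqrt q)$ of the failure rate in the whole space. When $q\gg d^4$, the latter is therefore far below $1/d^2$, and Lemma~\ref{lem:rs} applies. This is the entire analysis. It needs no bivariate theorem, and it does not glue local polynomials together.

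\paragraph{One table of vectors:}
The certificate that a polynomial vanishes on a grid consists of $O(\log n/\log\log n)$ other polynomials. Their values at one point take $O(\log n)$ bits in total, so we can afford the Hadamard encoding of all of them together. We therefore treat them as one symbol. The certificate is then checked by reading one uniformly random symbol, and both the local corrector and the separate zero test disappear.

We also work in characteristic three. There the single quadratic equation $(\chi(u)-\chi(v))^2=1$ on the edges expresses 3-colorability, and the colors need no validity check. What remains is a verifier that checks one of four equations (Algorithm~\ref{alg:outer}). We analyze it over the large alphabet, and reduce the alphabet once, at the end.

\paragraph{Comparison with earlier work:}
The overall design is that of~\cite{ABSSW26b}. So is the encoding of Section~\ref{sec:sml}, which we apply to six variables instead of one; it has a precursor in~\cite{DFKRS11}. The vanishing certificate is due to Ben-Sasson and Sudan~\cite{BS08}, following Alon~\cite{Alo99}. Bundling polynomials into a vector appears in~\cite{BGHSV06}; see~\cite{AHKPSS26} for its history in low-degree testing. The quadratic Hadamard code and its test are from~\cite{ALMSS98}, and the equation for 3-coloring over $\F_3$ is folklore. Lemma~\ref{lem:rs} is from~\cite{RS96}, with the evaluation points of~\cite{ABSSW26b} and a characterization of total degree from~\cite{FS95}.

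Tests on subspaces of dimension above one go back to Raz and Safra~\cite{RazS97}, and the sampling properties of subspaces are central in~\cite{IKW12}. Closest to Section~\ref{sec:ldt} is the work of Bhangale, Dinur and Livni Navon~\cite{BDL17}, who also use sampling to reduce a subspace test to the Rubinfeld--Sudan theorem, in the harder regime of small acceptance probability. Thus we claim no novelty for the statement of our low-degree test. Our contributions are its short proof and the smaller verifier. The price is a larger field and larger subspaces, which affects only the exponent in the proof size.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the theorem and proves the Rubinfeld--Sudan lemma. Section~\ref{sec:enc} describes the two encodings, and Section~\ref{sec:ldt} analyzes the low-degree test. Section~\ref{sec:pcp} gives the honest prover and the verifier, and proves the theorem.

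\section{Preliminaries}\label{sec:prelim}

All random choices are uniform and independent. For functions $f,g$ on a common finite domain, $\delta(f,g)$ is the fraction of points where they differ.

\subsection{PCPs}

\begin{framed}
\begin{theorem}[The PCP Theorem~\cite{AS98,ALMSS98}]\label{thm:pcp}
There are a randomized oracle algorithm $\cV$, a constant $\gamma>0$ and a polynomially bounded function $\mathrm{size}(n)$ such that the following hold for every graph $G$ on $n$ vertices.
\begin{itemize}
\item If $G$ is 3-colorable, then $\cV^\Pi(G)$ accepts with probability $1$ for some $\Pi\in\{0,1\}^{\mathrm{size}(n)}$.
\item Otherwise, $\cV^\Pi(G)$ rejects with probability at least $\gamma$ for every $\Pi\in\{0,1\}^{\mathrm{size}(n)}$.
\end{itemize}
Moreover, $\cV$ runs in time $\poly(n)$, tosses $O(\log n)$ coins, and makes $O(1)$ non-adaptive queries.
\end{theorem}
\end{framed}

Our proof gives $\gamma=10^{-10}$ with at most $364$ queries. We have not optimized these numbers.

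\subsection{Polynomials}

Let $\K$ be a finite field. A function $\K^N\to\K^r$ \emph{has degree at most $d$} if each of its $r$ coordinates is computed by a polynomial of total degree at most $d$. We use two standard facts.

\begin{fact}[Polynomial Distance Lemma~\cite{Sch80,Zip79}]\label{fact:sz}
A non-zero polynomial of degree at most $d$ vanishes on at most a $d/|\K|$ fraction of $\K^N$. Hence two distinct functions $\K^N\to\K^r$ of degree at most $d$ agree on at most a $d/|\K|$ fraction of points.
\end{fact}

\begin{fact}[Low-Degree Extension]\label{fact:lde}
For $H\subseteq\K$ and $f:H^N\to\K$, exactly one polynomial $\widehat f$ of degree less than $|H|$ in each variable agrees with $f$ on $H^N$. It is given by Lagrange's formula.
\end{fact}

\subsection{The Rubinfeld--Sudan Test}

Let $d\ge1$ and $|\K|>2d$, and fix a generator $\zeta$ of $\K^\times$. The points $\zeta^0,\dots,\zeta^d$ are distinct. By interpolation there are $\eta_0,\dots,\eta_d\in\K$ such that $R(0)=\sum_i\eta_iR(\zeta^i)$ for every univariate $R$ of degree at most $d$. For $f:\K^N\to\K^r$ and $x,h\in\K^N$, define
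\[
\LC_d^f(x;h):=\sum_{i=0}^d\eta_i\,f(x+\zeta^ih),
\qquad
\rej_d(f):=\Pr_{x,h}\big[\LC_d^f(x;h)\ne f(x)\big].
\]

\begin{lemma}[Testing and Local Correction]\label{lem:rs}
Let $d\ge 1$, $|\K|>2d$ and $f:\K^N\to\K^r$.
\begin{enumerate}
\item \textbf{Completeness:} If $f$ has degree at most $d$, then $\LC_d^f(x;h)=f(x)$ for all $x,h$.
\item \textbf{Soundness:} There is a function $g$ of degree at most $d$ such that, for every $x$,
\[
\Pr_h\big[\LC_d^f(x;h)\ne g(x)\big]\le14d^2\,\rej_d(f).
\]
In particular, $\delta(f,g)\le15d^2\,\rej_d(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completeness follows by restricting $f$ to a line. For soundness, let $\eps=\rej_d(f)$ and write $\LC$ for $\LC_d$. We may assume $14d^2\eps<1$, since otherwise any $g$ works.

\emph{Step 1: defining $g$.} Fix $x$ and choose $h,h'$ at random. Each pair $(x+\zeta^ih,h')$ is uniform. So, except with probability $(d+1)\eps$,
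\[
\LC^f(x;h)=\sum_i\eta_i\,\LC^f(x+\zeta^ih;h')=\sum_{i,j}\eta_i\eta_j\,f(x+\zeta^ih+\zeta^jh').
\]
The last sum is symmetric in $h$ and $h'$. Hence $\LC^f(x;h)=\LC^f(x;h')$ except with probability $2(d+1)\eps$. Fixing the best $h'$ gives a value $g(x)$ with
\begin{equation}\label{eq:plur}
\Pr_h\big[\LC^f(x;h)\ne g(x)\big]\le2(d+1)\eps .
\end{equation}
It remains to show that $g$ has degree at most $d$.

\emph{Step 2: $g$ always passes the test.} Fix $x,h$ and choose $u,v$ at random. Consider the equalities
\begin{align*}
g(x+\tau h)&=\LC^f(x+\tau h;\,u+\tau v) &&\text{for }\tau\in\{0,\zeta^0,\dots,\zeta^d\},\\
f(x+\zeta^ju)&=\LC^f(x+\zeta^ju;\,h+\zeta^jv) &&\text{for }0\le j\le d.
\end{align*}
By \eqref{eq:plur} and the definition of $\eps$, the probability that one of them fails is at most $2(d+1)(d+2)\eps+(d+1)\eps\le14d^2\eps<1$. So they all hold for some $u,v$, and then
\[
g(x)=\sum_j\eta_jf(x+\zeta^ju)=\sum_{i,j}\eta_i\eta_j\,f(x+\zeta^ih+\zeta^ju+\zeta^{i+j}v)=\sum_i\eta_i\,g(x+\zeta^ih).
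\]

\emph{Step 3: $g$ has degree at most $d$ on every line.} Let $R(\tau)=g(x+\tau h)$, and let $R_j$ be the polynomial of degree at most $d$ that agrees with $R$ at $\zeta^j,\dots,\zeta^{j+d}$. Step 2 for the pair $(x,\zeta^jh)$ gives $R_j(0)=R(0)$. So $R_j$ and $R_{j+1}$ agree at the $d+1$ points $0,\zeta^{j+1},\dots,\zeta^{j+d}$, and are equal. As $\zeta$ is a generator, $R=R_0$ on all of $\K$.

\emph{Step 4: degree at most $d$ on every line implies degree at most $d$.} We may take $r=1$. We use induction on $N$, the case $N=0$ being trivial. By induction, $g$ has degree at most $d$ on each hyperplane $x_1=\zeta^i$. Interpolating in $x_1$ from $d+1$ of these shows that $g$ is computed by a polynomial $P$ of degree $e\le2d<|\K|$. If $P\ne0$, then its homogeneous part of degree $e$ is non-zero at some point $h$, by Fact~\ref{fact:sz}. The univariate polynomial $P(\tau h)$ then has degree exactly $e<|\K|$, and it agrees on $\K$ with one of degree at most $d$. Hence $e\le d$.
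\end{proof}

\section{Two Encodings}\label{sec:enc}

From now on, $\F$ is the field with $q=3^t$ elements, $s$ is a positive integer, and $\Sigma:=\F^{s+1}$. We call $\sigma=(\sigma_0,\dots,\sigma_s)\in\Sigma$ a \emph{symbol}. The first encoding lowers the degree of a polynomial to a constant. The second writes a symbol over $\F_3$.

\subsection{Encoding Polynomials in Six Variables}\label{sec:sml}

Define $\Phi:\F^6\to\F^{12s}$ by
\[
\Phi(z):=\big(z_k^{\,i},\;z_k^{\,si}\big)_{1\le k\le6,\;0\le i<s}.
\]

\begin{lemma}[Set-Multilinear Encoding]\label{lem:sml}
Every $g:\F^6\to\Sigma$ of degree less than $s^2$ equals $P\circ\Phi$ for some $P:\F^{12s}\to\Sigma$ of degree at most $12$. Conversely, if $P$ has degree at most $12$, then $P\circ\Phi$ has degree at most $12s^2$.
\end{lemma}

\begin{proof}
Every exponent below $s^2$ can be written as $i+sj$ with $0\le i,j<s$. So every monomial of $g$ is a product of $12$ coordinates of $\Phi$, two for each variable. The converse holds because $\Phi$ has degree less than $s^2$.
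\end{proof}

\subsection{Encoding Symbols using the Hadamard Code}

Let $\Lambda$ be the space of $\F_3$-linear maps $\Sigma\to\F_3$, and let $\Lambda_0\subseteq\Lambda$ consist of those that depend only on $\sigma_0$. Let $\cQ$ be the $\F_3$-space of functions $\Sigma\to\F_3$ spanned by $\Lambda$ and the products $\alpha\beta$ with $\alpha,\beta\in\Lambda_0$. In coordinates over $\F_3$, a basis of $\cQ$ consists of the $t(s+1)$ coordinates of $\sigma$ and the quadratic monomials in the $t$ coordinates of $\sigma_0$. Thus $|\cQ|\le q^{s+1+t}$.

\begin{definition}
The encoding of $\sigma\in\Sigma$ is the table $\Had(\sigma):\cQ\to\F_3$ given by $\theta\mapsto\theta(\sigma)$.
\end{definition}

For a table $\pi:\cQ\to\F_3$ and $\theta,\psi\in\cQ$, write
\[
\pi\langle\theta\rangle:=-\pi(\theta+\psi)-\pi(\theta-\psi),
\]
leaving $\psi$ implicit. This is $\LC_1^\pi(\theta;\psi)$ over the field $\F_3$.

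\begin{framed}
\begin{algo}[$\HadTest^\pi$]
Sample $\phi,\psi\in\cQ$ and $\alpha,\beta\in\Lambda_0$. Accept if and only if
\[
\pi\langle\phi\rangle=\pi(\phi),\qquad\pi\langle0\rangle=0,\qquad\pi\langle\alpha\beta\rangle=\pi\langle\alpha\rangle\,\pi\langle\beta\rangle .
\]
\end{algo}
\end{framed}

\begin{lemma}[Hadamard Test and Self-Correction]\label{lem:had}
Let $\pi:\cQ\to\F_3$.
\begin{enumerate}
\item \textbf{Completeness:} If $\pi=\Had(\sigma)$, then $\pi\langle\theta\rangle=\theta(\sigma)$ for all $\theta,\psi$, and $\HadTest^\pi$ always accepts.
\item \textbf{Soundness:} If $\HadTest^\pi$ rejects with probability $\eps$, then there is $\sigma\in\Sigma$ such that $\Pr_\psi[\pi\langle\theta\rangle\ne\theta(\sigma)]\le130\eps$ for every $\theta\in\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completeness is immediate, as $\Had(\sigma)$ is linear in $\theta$ and $-2=1$ in $\F_3$.

For soundness, assume $\eps<1/130$. The first check gives $\rej_1(\pi)\le\eps$. By Lemma~\ref{lem:rs}, there is an affine $g:\cQ\to\F_3$ with $\Pr_\psi[\pi\langle\theta\rangle\ne g(\theta)]\le14\eps$ for every $\theta$. The other two checks use four corrected values. So, except with probability $\eps+4\cdot14\eps<4/9$ over $\alpha,\beta$, we have
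\[
g(0)=0\quad\text{and}\quad g(\alpha\beta)=g(\alpha)g(\beta).
\]
Hence $g$ is linear, and $g(\alpha\beta)-g(\alpha)g(\beta)$ is a bilinear form on $\Lambda_0$. A non-zero bilinear form over $\F_3$ is non-zero with probability at least $(2/3)^2=4/9$, so this form is zero.

Since $\Lambda$ is the dual space of $\Sigma$, the restriction of $g$ to $\Lambda$ is evaluation at some $\sigma\in\Sigma$. Then also $g(\alpha\beta)=\alpha(\sigma)\beta(\sigma)$ for all $\alpha,\beta\in\Lambda_0$. By linearity, $g(\theta)=\theta(\sigma)$ for all $\theta\in\cQ$.
\end{proof}

\section{Low-Degree Test over a Large Alphabet}\label{sec:ldt}

We describe a subspace of $\F^s$ by a matrix $A\in\F^{s\times6}$, of any rank. The test compares $f(Az)$ with a polynomial in $z$ supplied for $A$.

\begin{theorem}[Subspace-Point Test]\label{thm:ldt}
Let $d\ge1$, $q\ge10^6d^4$ and $f:\F^s\to\Sigma$. For each $A\in\F^{s\times6}$, let $g_A:\F^6\to\Sigma$ have degree at most $d$. If
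\[
\Pr_{A,z}\big[g_A(z)\ne f(Az)\big]\le\frac1{40},
\]
then $\delta(f,F)\le1/5$ for some $F:\F^s\to\Sigma$ of degree at most $d$.
\end{theorem}

\begin{proof}
We use two facts from linear algebra. First, six or fewer random vectors of $\F^6$ are linearly dependent with probability at most $q^{-6}+\dots+q^{-1}\le2/q$. Second, if $y_1,\dots,y_k\in\F^6$ are linearly independent and $A$ is random, then $Ay_1,\dots,Ay_k$ are uniform and independent.

For $p,u\in\F^s$, take a function $\F\to\Sigma$ of degree at most $d$ that is closest to $\tau\mapsto f(p+\tau u)$, breaking ties by a fixed rule. Let $f^u(p)$ be its value at $0$. We show that, on average over $u$, the function $f^u$ passes the test of Lemma~\ref{lem:rs} and is close to $f$.

Call $A$ \emph{good} if $\delta(g_A,f\circ A)\le1/5$. By Markov's inequality, at least $7/8$ of the matrices are good.

\emph{Step 1: decoding works inside a good subspace.} We claim that every good $A$ satisfies
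\begin{equation}\label{eq:decode}
\Pr_{y,v\in\F^6}\big[f^{Av}(Ay)\ne g_A(y)\big]\le4/q .
\end{equation}
The $q$ points $y+\tau v$, for $\tau\in\F$, are uniform and pairwise independent. So the fraction of $\tau$ for which $g_A$ and $f\circ A$ differ at $y+\tau v$ has mean at most $1/5$ and variance at most $4/(25q)$. By Chebyshev's inequality, it is at most $2/5$ except with probability $4/q$. Distinct functions of degree at most $d$ are at distance at least $1-d/q>4/5$. So in that case $\tau\mapsto g_A(y+\tau v)$ is the unique closest one to $\tau\mapsto f(Ay+\tau Av)$. This proves \eqref{eq:decode}.

\emph{Step 2: $f^u$ almost always passes the test.} Let $B(p,h,u)$ be $1$ if $\LC_d^{f^u}(p;h)\ne f^u(p)$, and $0$ otherwise. Define
\[
\mu:=\E_{p,h,u}B(p,h,u)=\E_u\rej_d(f^u),\qquad
\mu_A:=\E_{y_1,y_2,y_3\in\F^6}B(Ay_1,Ay_2,Ay_3).
\]
We have $B(Ay_1,Ay_2,Ay_3)=0$ whenever $f^{Ay_3}\circ A$ agrees with $g_A$ at the $d+2$ points $y_1$ and $y_1+\zeta^iy_2$, because $g_A$ always passes the test. Each of these points is uniform and independent of $y_3$. So \eqref{eq:decode} gives $\mu_A\le4(d+2)/q$ for every good $A$. On the other hand,
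\[
\E_A(\mu_A-\mu)^2=\E_{y_1,\dots,y_6}\;\E_A\Big[\big(B(Ay_1,Ay_2,Ay_3)-\mu\big)\big(B(Ay_4,Ay_5,Ay_6)-\mu\big)\Big]\le\frac2q .
\]
Indeed, the inner expectation is $0$ when $y_1,\dots,y_6$ are linearly independent, and it is always at most $1$. As more than half of the matrices are good, some good $A$ has $(\mu_A-\mu)^2\le4/q$. Therefore
\[
\mu\le\frac{4(d+2)}q+\frac2{\sqrt q}\le\frac3{\sqrt q}.
\]

\emph{Step 3: $f^u$ is close to $f$.} The pair $(Ay,Av)$ is uniform when $y,v$ are linearly independent. Hence
\[
\E_u\delta(f,f^u)\le\frac2q+\Pr_{A,y,v}\big[f^{Av}(Ay)\ne f(Ay)\big]\le\frac2q+\frac18+\frac4q+\frac1{40}.
\]
The last three terms bound the events that $A$ is not good, that $A$ is good but $f^{Av}(Ay)\ne g_A(y)$, and that $g_A(y)\ne f(Ay)$.

\emph{Conclusion.} For each $u$, Lemma~\ref{lem:rs} gives $F^u$ of degree at most $d$ with $\delta(f^u,F^u)\le15d^2\rej_d(f^u)$. By Steps 2 and 3 and $\sqrt q\ge1000d^2$,
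\[
\E_u\delta(f,F^u)\le\frac3{20}+\frac6q+\frac{45d^2}{\sqrt q}<\frac15 .
\]
Take $F=F^u$ for the best $u$.
\end{proof}

\section{The PCP Verifier}\label{sec:pcp}

\paragraph{Setup.}
Let $G$ be a graph on $n$ vertices, and let $m\ge2$ be the least integer with $m^m\ge n$. Set
\[
s:=2m,\qquad d:=12s^2,\qquad q=3^t:=\text{the least power of $3$ that is at least }10^6d^4 .
\]
Then $q=m^{O(1)}$ and $m\log m=O(\log n)$, so $q^{O(s)}=\poly(n)$.

Fix $H\subseteq\F$ of size $m$, and let $Z(X):=\prod_{a\in H}(X-a)$. After adding isolated vertices, we identify the vertex set with $H^m$. Let $E:H^m\times H^m\to\{0,1\}$ be the adjacency function. Its extension $\widehat E$ is a polynomial in $s$ variables of degree at most $2m(m-1)$.

\subsection{3-Coloring as Two Identities}

For $F=(F_0,\dots,F_s):\F^s\to\Sigma$, consider the equations
\begin{align}
F_0(x,y)&=F_0(x,y')-F_0(y,y') &&(x,y,y'\in\F^m),\label{eq:diff}\\
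\widehat E(p)\,\big(F_0(p)^2-1\big)&=\sum_{i=1}^sZ(p_i)\,F_i(p) &&(p\in\F^s).\label{eq:edge}
\end{align}

\begin{lemma}\label{lem:arith}
If $G$ is 3-colorable, then some $F$ of degree less than $s^2$ satisfies \eqref{eq:diff} and \eqref{eq:edge} everywhere. Conversely, if any function $F$ satisfies them everywhere, then $G$ is 3-colorable.
\end{lemma}

\begin{proof}
Let $\chi:H^m\to\F_3\subseteq\F$ be a proper coloring, and let $F_0(x,y):=\widehat\chi(x)-\widehat\chi(y)$. Then \eqref{eq:diff} holds. On an edge $F_0=\pm1$, so the polynomial $\widehat E\cdot(F_0^2-1)$ vanishes on $H^s$. Its degree is at most $4m(m-1)<s^2$.

Divide this polynomial by $Z(X_1)$, divide the remainder by $Z(X_2)$, and so on. Let $F_1,\dots,F_s$ be the quotients. Division by $Z(X_i)$ replaces $X_i^m$ by lower powers of $X_i$, so it raises neither the total degree nor the degree in any variable. Thus each $F_i$ has degree less than $s^2$, and the final remainder has degree less than $m$ in each variable. The remainder vanishes on $H^s$, so it is zero by Fact~\ref{fact:lde}. This gives \eqref{eq:edge}.

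Conversely, let $\chi(x):=F_0(x,0)$. By \eqref{eq:diff}, $F_0(x,y)=\chi(x)-\chi(y)$. If $p=(x,y)$ is an edge, then \eqref{eq:edge} reads $F_0(p)^2=1$, so $\chi(x)-\chi(y)=\pm1$. Composing $\chi$ with any $\F_3$-linear map $\F\to\F_3$ that sends $1$ to $1$ gives a proper 3-coloring.
\end{proof}

\subsection{A Verifier over the Alphabet $\Sigma$}

\paragraph{Expected proof.}
A \emph{$\Sigma$-proof} consists of a table $f=(f_0,\dots,f_s):\F^s\to\Sigma$ and, for each $A\in\F^{s\times6}$, a table $T_A:\F^{12s}\to\Sigma$. The honest prover takes $f=F$ from Lemma~\ref{lem:arith}. By Lemma~\ref{lem:sml}, it can take $T_A$ of degree at most $12$ with $T_A(\Phi(z))=F(Az)$ for all $z$.

\begin{framed}
\begin{algo}[Verifier over $\Sigma$]\label{alg:outer}
Sample $A\in\F^{s\times6}$, $z\in\F^6$, $w,h\in\F^{12s}$, $x,y,y'\in\F^m$ and $p\in\F^s$. Check one of the following four equations, chosen at random.
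\begin{enumerate}
\item[(a)] $\LC_{12}^{T_A}(w;h)=T_A(w)$.
\item[(b)] $\LC_{12}^{T_A}(\Phi(z);h)=f(Az)$.
\item[(c)] $f_0(x,y)=f_0(x,y')-f_0(y,y')$.
\item[(d)] $\widehat E(p)\,(f_0(p)^2-1)=\sum_{i=1}^sZ(p_i)f_i(p)$.
\end{enumerate}
\end{algo}
\end{framed}

\begin{lemma}\label{lem:outer}
Algorithm~\ref{alg:outer} has the following properties.
\begin{enumerate}
\item \textbf{Completeness:} If $G$ is 3-colorable, it always accepts the honest $\Sigma$-proof.
\item \textbf{Soundness:} Otherwise, it rejects every $\Sigma$-proof with probability at least $10^{-5}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the honest proof, (a) and (b) hold by Lemma~\ref{lem:rs}, and (c) and (d) hold by Lemma~\ref{lem:arith}.

For soundness, suppose that each of the four equations fails with probability at most $\eps=10^{-5}$. We show that $G$ is 3-colorable. By (a), $\E_A\rej_{12}(T_A)\le\eps$. Let $P_A$ be the function of degree at most $12$ that Lemma~\ref{lem:rs} gives for $T_A$. The guarantee of that lemma holds at every point, and in particular at $\Phi(z)$. Combining it with (b),
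\[
\Pr_{A,z}\big[P_A(\Phi(z))\ne f(Az)\big]\le14\cdot12^2\,\eps+\eps<\frac1{40}.
\]
By Lemma~\ref{lem:sml}, $P_A\circ\Phi$ has degree at most $d$. So Theorem~\ref{thm:ldt} gives $F$ of degree at most $d$ with $\delta(f,F)\le1/5$.

Each of (c) and (d) reads $f$ at no more than three points, and each point is uniform in $\F^s$. So $F$ violates each of \eqref{eq:diff} and \eqref{eq:edge} with probability at most $3/5+\eps<1-3d/q$. Both are equations between polynomials of degree at most $3d$, so by Fact~\ref{fact:sz} they hold everywhere. By Lemma~\ref{lem:arith}, $G$ is 3-colorable.
\end{proof}

\subsection{The Final Verifier}

\paragraph{Expected queries.}
View a $\Sigma$-proof as one string $(\sigma^{j})_{j\in J}$, where $|J|=q^s+q^{18s}$. Every equation of Algorithm~\ref{alg:outer} has the form
\begin{equation}\label{eq:form}
\sum_{i=1}^kL_i(\sigma^{j_i})=b,\qquad k\le14,\quad b\in\Sigma,
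\end{equation}
where each $L_i:\Sigma\to\Sigma$ is an $\F$-linear map plus $\sigma_0^2$ times a fixed vector. (We place the scalar equations (c) and (d) in coordinate $0$.) The coordinates of $\sigma_0^2$ over $\F_3$ are quadratic forms in those of $\sigma_0$. Hence $\lambda\circ L_i\in\cQ$ for every $\lambda\in\Lambda$.

The final proof has a table $\pi_j:\cQ\to\F_3$ for each $j\in J$. The honest prover writes $\pi_j=\Had(\sigma^j)$. In other words, it lists the values $\theta(F(p))$ and $\theta(T_A(w))$ for all $\theta$, $p$, $A$ and $w$.

\begin{framed}
\begin{algo}[PCP Verifier $\cV$]\label{alg:final}\mbox{}
\begin{enumerate}
\item Sample an equation \eqref{eq:form} as in Algorithm~\ref{alg:outer}.
\item Run $\HadTest$ on each of $\pi_{j_1},\dots,\pi_{j_k}$.
\item Sample $\lambda\in\Lambda$ and $\psi\in\cQ$, and check that $\sum_{i=1}^k\pi_{j_i}\langle\lambda\circ L_i\rangle=\lambda(b)$.
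\item Accept if and only if all checks pass.
\end{enumerate}
\end{algo}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
We show that Algorithm~\ref{alg:final}, written over bits, is the required verifier.

\medskip\noindent\textbf{Completeness.}
If $G$ is 3-colorable, the honest $\Sigma$-proof satisfies every equation \eqref{eq:form}. By Lemma~\ref{lem:had}, its encoding passes Line 2, and Line 3 checks the image of a true equation under $\lambda$.

\medskip\noindent\textbf{Soundness.}
Suppose that $G$ is not 3-colorable, and fix any tables $(\pi_j)_{j\in J}$. Let $\sigma^j$ be the symbol that Lemma~\ref{lem:had} gives for $\pi_j$. By Lemma~\ref{lem:outer}, Line 1 picks an equation violated by $(\sigma^j)_{j\in J}$ with probability at least $10^{-5}/4$.

Fix such an equation, and let $\eps$ be the probability that $\cV$ rejects given this choice. Each test in Line 2 then rejects with probability at most $\eps$. So, except with probability $14\cdot130\eps$, the sum in Line 3 equals $\lambda\big(\sum_iL_i(\sigma^{j_i})\big)$. As the equation is violated, this value differs from $\lambda(b)$ with probability $2/3$. Hence $\eps\ge2/3-1820\eps$, which gives $\eps>1/3000$. Overall, $\cV$ rejects with probability at least $10^{-5}/12000$.

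\medskip\noindent\textbf{Proof size, query complexity, randomness and running time.}
We store an element of $\F_3$ in two bits, and read the unused pattern as $0$. Since $t=O(\log m)=O(s)$, we have $|\cQ|=q^{O(s)}$. So $\mathrm{size}(n)=2|J||\cQ|=q^{O(s)}=\poly(n)$.

The verifier reads at most $14$ tables. From each it reads $11$ entries in Line 2 and two in Line 3, for a total of at most $14\cdot13\cdot2=364$ bits. The queries are non-adaptive.

All of its random choices together, allowing for $14$ runs of $\HadTest$, form one uniform sample from a set of size $M=q^{O(s)}$. To draw this sample, toss $\lceil\log_2M\rceil=O(\log n)$ coins, and accept outright if they spell a number that is at least $M$. This keeps perfect completeness and at most halves the rejection probability, so $\gamma=10^{-10}$ works.

Finally, the field $\F$ and a generator of $\F^\times$ can be found by exhaustive search in time $\poly(q)$. The value $\widehat E(p)$ is a sum of $m^s=\poly(n)$ terms in Lagrange's formula. Everything else is arithmetic on vectors with $O(\log n)$ coordinates over $\F_3$. So $\cV$ runs in time $\poly(n)$.
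\end{proof}

\begin{thebibliography}{AHKPSS26}
\small

\bibitem[ABSSW26a]{ABSSW26a}
P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan and S.~V. Willumsgaard.
Ideals, Macaulay bases, and PCPs. STOC 2026. arXiv:2511.03703.

\bibitem[ABSSW26b]{ABSSW26b}
P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan and S.~V. Willumsgaard.
A simple algebraic proof of the PCP theorem. arXiv:2608.17429 and ECCC TR26-134, 2026.

\bibitem[AHKPSS26]{AHKPSS26}
N.~Athamnah, P.~Harsha, S.~Khanna, A.~Putterman, A.~Shankar and M.~Sudan.
Expander extraction and local testing of interleaved codes. arXiv:2612.13557, 2026.

\bibitem[ALMSS98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy.
Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.

\bibitem[Alo99]{Alo99}
N.~Alon. Combinatorial Nullstellensatz. \emph{Combin. Probab. Comput.} 8, 1999.

\bibitem[AS98]{AS98}
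S.~Arora and S.~Safra.
Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45(1), 1998.

\bibitem[BDL17]{BDL17}
A.~Bhangale, I.~Dinur and I.~Livni Navon.
Cube vs.\ cube low degree test. ITCS 2017. arXiv:1612.07491.

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan.
Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36(4), 2006.

\bibitem[BLR93]{BLR93}
M.~Blum, M.~Luby and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47(3), 1993.

\bibitem[BS08]{BS08}
E.~Ben-Sasson and M.~Sudan.
Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38(2), 2008.

\bibitem[DFKRS11]{DFKRS11}
I.~Dinur, E.~Fischer, G.~Kindler, R.~Raz and S.~Safra.
PCP characterizations of NP: toward a polynomially-small error-probability. \emph{Comput. Complexity} 20(3), 2011.

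\bibitem[Din07]{Din07}
I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.

\bibitem[FS95]{FS95}
K.~Friedl and M.~Sudan.
Some improvements to total degree tests. ISTCS 1995. arXiv:1307.3975.

\bibitem[Gol25]{Gol25}
O.~Goldreich.
Proving the PCP theorem with 1.5 proof compositions (or yet another PCP construction). ECCC TR25-182, 2025.

\bibitem[IKW12]{IKW12}
R.~Impagliazzo, V.~Kabanets and A.~Wigderson.
New direct-product testers and 2-query PCPs. \emph{SIAM J. Comput.} 41(6), 2012.

\bibitem[PS94]{PS94}
A.~Polishchuk and D.~A. Spielman.
Nearly-linear size holographic proofs. STOC 1994.

\bibitem[RS96]{RS96}
R.~Rubinfeld and M.~Sudan.
Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.

\bibitem[RS97]{RazS97}
R.~Raz and S.~Safra.
A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.

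\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27(4), 1980.

\bibitem[Zip79]{Zip79}
R.~Zippel. Probabilistic algorithms for sparse polynomials. EUROSAM 1979.

\end{thebibliography}

\end{document}
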